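\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ce}{\tilde c}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{thmm}{Theorem}
\newtheorem{co}[thmm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\begin{center}
{\Large\bf $C_2$-Cofinite Vertex Operator Algebras, Automorphisms
and the Effective Central Charge}
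\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the effective central charge $\ce$ of a simple
$C_2$-cofinite vertex operator algebra $V$ of CFT type is at least the
rank of the full automorphism group of $V$. Rationality is not
assumed, and the bound is sharp. When $V$ is also self-dual, we show
that the Lie algebra $V_1$ is reductive and acts completely reducibly
on all weak modules. If $l$ denotes its rank, then $\ce=l$ exactly for
lattice theories, and $\ce<l+1$ forces $V$ to be rational.
\end{abstract}

\section{Introduction}

This paper is about lower bounds for the effective central charge of a
vertex operator algebra (VOA) whose modules need not be completely
reducible. Let $V$ be a $C_2$-cofinite VOA of CFT type, with central
charge $c$. It has finitely many simple modules, and their conformal
weights are rational, as is $c$ [Mi]. If $\lambda_{min}$ is the least
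conformal weight, the {\em effective central charge} is
\begin{equation}
\ce=c-24\lambda_{min}.
\end{equation}
We call $V$ {\em strongly finite} if in addition it is simple and
$L(1)V_1=0$, and {\em strongly rational} if it is strongly finite and
rational.

For strongly rational $V$, Dong and Mason [DM2] proved that $V_1$ is a
reductive Lie algebra, that its rank $l$ satisfies $l\le\ce$, and that
$\ce=l=c$ characterizes lattice VOAs. Mason [Ma] returned to the
complete reducibility of the action of $V_1$, whose proof in [DM2] is
incomplete. He also obtained a lattice subalgebra of rank $l$ and
described the case $\ce<l+1$ in terms of the Virasoro discrete series
(see also [DZ]). These arguments depend on rationality. Our first
result shows that the structure theory does not.

\begin{thmm}\label{t1}
Let $V$ be a strongly finite VOA. Then $V_1$ is reductive, and every
weak $V$-module is a completely reducible $V_1$-module. Each Cartan
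subalgebra of $V_1$ lies in a lattice subalgebra $V_\Lambda$, where
$\Lambda$ is even, positive-definite and of rank $l$.
\end{thmm}

By [DM3], each simple ideal $\g_i$ of $V_1$ generates a simple affine
VOA $L(\g_i,k_i)$ of positive integral level. Let $\mathfrak z$ be the
center of $V_1$ and put
\begin{equation}
c_1=\dim\mathfrak z+\sum_i\frac{k_i\dim\g_i}{k_i+h_i^\vee}\ \ge\ l.
\end{equation}

The best known non-rational examples, the triplet and symplectic
fermion algebras, have $V_1=0$, so a bound in terms of $V_1$ says
little about them. They do have continuous groups of outer
automorphisms. Recall that $\Aut(V)$ is a linear algebraic group [DG].
We write $r$ for its {\em rank}, the dimension of a maximal torus. For
strongly finite $V$, Theorem \ref{t1} gives $r\ge l$. Our main result
is the following.

\begin{thmm}\label{t2}
Let $V$ be a simple $C_2$-cofinite VOA of CFT type. Then
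$$r\le\ce.$$
If $V$ is strongly finite, then moreover $c_1+(r-l)\le\ce$.
\end{thmm}

Equality can occur for any pair $0\le l\le r$, and simplicity cannot be
omitted (Section 6). Han [H] has recently shown that derivations of a
simple rational VOA of CFT type are inner. So $r=l$ in the strongly
rational case, and there $r\le\ce$ is the inequality of [DM2]. In
general the torus is not generated by weight one states, and there is
no Heisenberg subalgebra to account for the growth of $V$. We find a
substitute: $r$ states fixed by the torus whose ordered monomials are
linearly independent.

\begin{thmm}\label{t3}
Let $V$ be a strongly finite VOA.

(i) $\ce=l$ if and only if $V\cong V_L$ for a positive-definite even
lattice $L$.

(ii) If $\ce<c_1+1$, then $V$ is strongly rational. It contains a
conformal subalgebra
$V_{\Lambda_0}\otimes\bigotimes_iL(\g_i,k_i)\otimes L(c_{p,q},0)$,
where $\Lambda_0$ has rank $\dim\mathfrak z$ and $2\le p<q$ are
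coprime, and $\ce=c_1+1-6/pq$.
\end{thmm}

\begin{co}
A strongly finite VOA which is not rational has $\ce\ge l+1$. In
particular, a strongly finite VOA with $\ce<1$ is rational.
\end{co}

The triplet algebras show that these thresholds are optimal. Strongly
rational VOAs with $c=\ce=1$ are treated in the recent classifications
[GR], [X], [CGG], which we do not use. We do not classify the
non-rational VOAs with $\ce=r$.

Modular invariance enters our arguments only to bound the growth of
$V$ by $\ce$, a comparison taken from [DM2]. The rest is algebraic. We
study correlation functions of states of very large charge, using
relations of the kind that define twisted Zhu algebras [Z], [DLM2]. For
Theorem \ref{t1} we combine these with Li's operator $\Delta$ [Li2],
which is also used in [Ma], and with Hilbert's irreducibility theorem.
For Theorem \ref{t2} we use a twisted form of Li's filtration [Li3] and
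its relation with arc spaces, as in [Ar].

Section 2 collects facts on graded VOAs, and Section 3 facts on the
growth of characters. Theorems \ref{t1}, \ref{t2} and \ref{t3} are
proved in Sections 4, 5 and 6 respectively. Section 6 ends with
examples.

\section{Graded vertex operator algebras of CFT type}
\label{s2}

From now on $V=\bigoplus_{n\ge0}V_n$, with $V_0=\C\one$, is simple and
$C_2$-cofinite. We write $Y(a,z)=\sum a_kz^{-k-1}$, and we identify
matrix coefficients of products of vertex operators with the rational
functions that they define [LL].

We use two consequences of simplicity. First, $Y(a,z)b\ne0$ for nonzero
$a,b$ [DL, Proposition 11.9]. Second, for $b\neq0$ the vectors $a_kb$
span $V$ [DM1, Corollary 4.2]. The vectors $b_ka$ then span $V$ as well,
by skew-symmetry, because their span is stable under $L(-1)$.

If $V$ is strongly finite, it has a non-degenerate invariant bilinear
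form [Li1]. On the Lie algebra $V_1$ this is given by
$u_1v=\langle u,v\rangle\one$, and
$$[u_m,v_n]=[u,v]_{m+n}+m\langle u,v\rangle\delta_{m+n,0}.$$

Let $P$ be a free abelian group of finite rank. By a {\em $P$-grading}
we mean a decomposition $V=\bigoplus_{\alpha\in P}V(\alpha)$ whose
support generates $P$, with $\omega\in V(0)$ and
$a_kb\in V(\alpha+\beta)$ for $a\in V(\alpha)$, $b\in V(\beta)$. Put
$V_n(\alpha)=V_n\cap V(\alpha)$, and call its elements {\em
bihomogeneous}. By simplicity every $V(\alpha)$ is nonzero. Moreover,
for each nonzero bihomogeneous $b\in V(-\alpha)$ there is a
bihomogeneous $a\in V(\alpha)$ with $a_kb=\one$ for some $k$. Let
$\mu(\alpha)$ be the least weight occurring in $V(\alpha)$.

Fix $d\ge1$ such that $V_n\subset C_2(V)$ for $n>d$.

\begin{lem}\label{span}
(a) For each $K$ there is $n_0$ such that, for $n>n_0$, the space $V_n$
is spanned by vectors $a_{-k}b$ with $a,b$ bihomogeneous,
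$1\le\wt a\le d$ and $k>K$.

(b) For any norm on $P\otimes\mathbb R$ there is $C>0$ with
$\mu(\alpha)\ge C|\alpha|^2$.
\end{lem}

\pf By [GN, Proposition 8], $V$ is spanned by the vectors
$a^1_{-k_1}\cdots a^p_{-k_p}\one$ with $k_1>\dots>k_p\ge1$ and the
$a^i$ in a bihomogeneous basis of $V_1\oplus\dots\oplus V_d$. Only
finitely many of them have $k_1\le K$, which gives (a). Such a vector
has weight at least $p(p+1)/2$ and charge of size $O(p)$, which gives
(b). \qed

Set $\Gamma=\Hom(P,\Z)$ and $\ft=\Hom(P,\C)$, and write $\alpha(x)$ for
the pairing. By (b), for each $x\in\Gamma$ we may choose
$\alpha_x\in P$ minimizing $\mu(\alpha)-\alpha(x)$. A nonzero vector in
$V_{\mu(\alpha_x)}(\alpha_x)$ is called {\em $x$-extremal}. So is a
nonzero functional on this space, extended by zero to the other
bihomogeneous components.

\begin{lem}\label{ext}
Let $m$ be an $x$-extremal vector, $m'$ an $x$-extremal functional, and
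$a\in V_n(\beta)$. Then $Y(a,y)m\in y^{\beta(x)-n}V[[y]]$. For
$v\in V$, the Laurent polynomial $m'(Y(a,y)v)$ has degree at most
$\beta(x)-n$.
\end{lem}

\pf Both statements follow by comparing weights, since
$\mu(\alpha_x\pm\beta)\ge\mu(\alpha_x)\pm\beta(x)$. \qed

\begin{lem}\label{par}
Let $V$ be strongly finite. Then $\mu(-\beta)=\mu(\beta)$, and
\begin{equation}\label{e:par}
\mu(\gamma+\beta)+\mu(\gamma-\beta)\le2\mu(\gamma)+2\mu(\beta)
\qquad(\beta,\gamma\in P).
\end{equation}
\end{lem}

\pf The invariant form puts $V_n(\beta)$ and $V_n(-\beta)$ in duality,
which gives the first claim. Take $n=\mu(\beta)$. Both spaces are then
killed by $L(1)$, so the pairing is $\pm a_{2n-1}b$. Choose
$a\in V_n(\beta)$ and $b\in V_n(-\beta)$ with $a_{2n-1}b=\one$. Choose
also $m\in V_{\mu(\gamma)}(\gamma)$ and a functional $m'$ on this space
with $m'(m)=1$.

The rational function $m'(Y(a,y)Y(b,1)m)$ has a pole of order exactly
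$2n$ at $y=1$, and no other poles in $\C^*$. Its order at $0$ is at
least $\mu(\gamma+\beta)-\mu(\gamma)-n$. Its degree at infinity is at
most $\mu(\gamma)-n-\mu(\gamma-\beta)$. The degree at infinity is the
sum of the orders at the finite points, and (\ref{e:par}) follows. \qed

\section{$C_2$-cofinite vertex operator algebras and the growth of
characters}

For a nonzero graded space $W=\bigoplus_{n\ge0}W_n$ define
$$g(W)=\liminf_{t\to0^+}\ \frac{12t}{\pi}\,
\log\sum_n(\dim W_n)e^{-2\pi nt}.$$
This is monotone under inclusion, and $g(W\otimes W')\ge g(W)+g(W')$.

\begin{prop}\label{growth}
$g(V)\le\ce$.
\end{prop}

\pf Let $Z_V(\tau)=\sum_n(\dim V_n)q^{n-c/24}$ with $q=e^{2\pi i\tau}$.
By Miyamoto's theorem [Mi, Theorem 5.5], $Z_V(-1/\tau)$ is a linear
combination of generalized characters. So it is a finite sum of terms
$\tau^jq^{\lambda-c/24}f(q)$, where $f$ is holomorphic at $q=0$ and
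$\lambda\ge\lambda_{min}$. Taking $\tau=i/t$ gives
$Z_V(it)=O(t^{-N}e^{\pi\ce/12t})$ for some $N$. \qed

We need the following standard values of $g$. A space with character
$\prod_{n\ge n_1}(1-q^n)^{-1}$, $n_1\geq1$, has $g=1$, by the
transformation law of the eta function. This covers the rank one
Heisenberg VOA and the universal Virasoro VOA. By [K, Chapter 13] and
[KW],
\begin{equation}\label{e:values}
g(L(\g,k))=\frac{k\dim\g}{k+h^\vee},\qquad
g(L(c_{p,q},0))=1-\frac6{pq}.
\end{equation}
Here $k$ is a positive integer, $2\le p<q$ are coprime, and
$c_{p,q}=1-6(p-q)^2/pq$. Note that $L(c_{2,3},0)=\C$.

\section{Strongly finite vertex operator algebras and reductive Lie
algebras}

In this section $V$ is strongly finite, and we prove Theorem \ref{t1}.

\begin{prop}
$V_1$ is reductive.
\end{prop}

\pf Put $\g=V_1$ and $\fn=[\g,\rad\g]$. The ideal $\fn$ is nilpotent
and acts nilpotently on every finite-dimensional $\g$-module, and $\g$
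is reductive if and only if $\fn=0$ [Bo, \S\S5--6]. Suppose that
$\fn\ne0$.

The ideal $I=\fn\cap\fn^\perp$ is nonzero. Otherwise
$\g=\fn\oplus\fn^\perp$. Since $\fn^\perp$ centralizes $\rad\g$, this
would give $\fn=[\fn,\rad\g]=[\fn,\fn]$, contrary to nilpotency. Being
an isotropic ideal, $I$ is abelian. Choose $u\in I$ and $v\in\g$ with
$\langle u,v\rangle=1$, and let $f(b)$ be the coefficient of $\one$ in
$e^{u_1}b$.

The commutator formula gives
$$e^{u_1}Y(a,z)b=Y(e^{u_1+zu_0}a,z)e^{u_1}b.$$
The coefficient of $\one$ in any $Y(a',z)b'$ involves no positive power
of $z$. Choose $M$ with $u_0^M=0$ on $V_{\le d}$. Then $f(a_{-k}b)=0$
whenever $\wt a\le d$ and $k>M$. By Lemma \ref{span}(a), $f$ vanishes
on $V_n$ for large $n$.

On the other hand, let $\mathcal N$ be the span of the $w_{-k}b$ with
$w\in I$, $k\ge1$ and $b\in V$. It is stable under $v_{-1}$ because $I$
is an ideal, and under $u_1$ because $I$ is abelian and isotropic. By
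induction on $j$, it contains $w_0v_{-1}^j\one$ for $w\in I$. Hence
$u_1v_{-1}^n\one\equiv nv_{-1}^{n-1}\one$ modulo $\mathcal N$. Since
$\mathcal N$ has no component of weight zero, $f(v_{-1}^n\one)=1$ for
all $n$. This is a contradiction. \qed

Fix a Cartan subalgebra $\h$ of $V_1$. The form is non-degenerate on
$\h$, and we use it to identify $\h$ with $\h^*$. The {\em generalized}
weight spaces of $\h$ define a $P$-grading of $V$, where
$P\subset\h^*$ is finitely generated because $V$ is. We have
$V_1(0)=\h$. For $u\in\h$ write $u_0=\alpha(u)+N_u$ on $V(\alpha)$, so
that $N_u$ is locally nilpotent and linear in $u$. Define
$\iota:\h\to\ft$ by $\alpha(\iota u)=\alpha(u)$. At this stage we know
neither that $N_u=0$ nor that $P$ has rank $l$.

Densities of subsets of $\Gamma$ are taken with respect to large balls.
We use Hilbert's irreducibility theorem in the following form
[S, \S13.1]. If $\chi\in\Q[x_1,\dots,x_n,X]$ is irreducible and of
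degree at least $2$ in $X$, then the integer points $x$ for which
$\chi(x,X)$ has a rational root form a set of density zero.

\begin{prop}\label{poly}
There are a set $A\subset\Gamma$ of positive upper density and a
polynomial $\Phi$ on $\ft$, of degree at most $2$ and with rational
coefficients, such that
\begin{equation}\label{e:poly}
\Phi(x+\iota u)=\mu(\alpha_x)+\alpha_x(u)+\tfrac12\langle u,u\rangle
\qquad(x\in A,\ u\in\h).
\end{equation}
\end{prop}

\pf Denote the right side by $\theta(x,u)$. For each $x\in\Gamma$
choose an $x$-extremal functional $m_x'$ which is an eigenvector for
$\h$, and an $x$-extremal vector $m_x$ with $m_x'(m_x)=1$. For
$u\in\h$ put
$$E(y)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}k\,u_ky^{-k},\qquad
F(v)=m_x'\bigl(Y(E(1)v,1)m_x\bigr),\qquad \xi=x+\iota u.$$
We have Li's identity [Li2]
$$E(1)Y(a,z)b=Y\bigl((1+z)^{u_0}E(1+z)a,z\bigr)E(1)b.$$
It does not require $u_0$ to be semisimple: it follows by
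exponentiating the commutator formula, since the $u_k$ with $k\geq0$
commute. Consequently $F(Y((1+z)^{-u_0}a,z)b)$ is the expansion in
$z=y-1$ of the rational function
\begin{equation}\label{e:rat}
m_x'\bigl(Y(E(y)a,y)Y(E(1)b,1)m_x\bigr).
\end{equation}
Let $a\in V_n(\beta)$. By Lemma \ref{ext}, the product of (\ref{e:rat})
with $y^{n-\beta(x)}$ is regular at $0$ and at $\infty$. Therefore
\begin{equation}\label{e:zhu}
F\bigl(Y((1+z)^{n-\beta(\xi)-N_u}a,z)b\bigr)\in\C[z^{-1}].
\end{equation}

Choose $M\ge1$ with $N_u^{M+1}=0$ on $V_{\le d}$ for all $u\in\h$. Let
$\kappa$ be any positive integer, and give $\xi$ degree $1$ and $u$
degree $\kappa$. Let $B(z)=\sum_{j<\kappa M}\binom{N_u}jz^j$. On
$V_{\le d}$ we have $(1+z)^{-N_u}B(z)=1+O(z^{\kappa M})$, and all
coefficients of this series have ordinary degree at most $M$ in $u$.
So for $n\le d$,
$$(1+z)^{n-\beta(\xi)-N_u}B(z)=1+\sum_{j\ge1}C_j(\xi,u)z^j
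\quad\text{on }V_n(\beta),$$
where $C_j$ is an operator-valued polynomial of weighted degree at most
$j$. Applying (\ref{e:zhu}) to the coefficients of $B(z)a$ gives
$$F(a_{-k}b)=-\sum_{j\ge1}F\bigl((C_j(\xi,u)a)_{-k+j}b\bigr)
\qquad(k>\kappa M).$$
Take $n_0$ from Lemma \ref{span}(a) with $K=\kappa M$, and a
homogeneous basis $v^1,\dots,v^N$ of $V_{\le n_0}$. Induction on the
weight shows that each homogeneous $v$ satisfies
\begin{equation}\label{e:red}
F(v)=\sum_ip_{v,i}(\xi,u)F(v^i)\qquad\text{for all }x,u,
\end{equation}
with fixed polynomials $p_{v,i}$ of weighted degree at most
$\wt v-\wt v^i$.

Now take $a=\omega$. We have $u_0\omega=0$ and
$E(y)\omega=\omega+y^{-1}u+\frac12y^{-2}\langle u,u\rangle\one$. The
constant term of (\ref{e:zhu}) is its value at $y=\infty$, which is
read off from (\ref{e:rat}). This yields
$$F(\omega_{-1}b+2\omega_0b+\omega_1b)=\theta(x,u)F(b).$$
The vector $(F(v^i))$ is nonzero since $F(\one)=1$. By (\ref{e:red}),
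$\theta(x,u)$ is thus an eigenvalue of a fixed polynomial matrix in
$(\xi,u)$, whose $(i,j)$ entry has weighted degree at most
$2+\wt v^i-\wt v^j$. Let $\chi_\kappa(\xi,u,X)$ be its characteristic
polynomial, and give $X$ degree $2$. Then $\chi_\kappa$ is monic in
$X$, has weighted degree $2\deg_X\chi_\kappa$, and vanishes at all the
points
\begin{equation}\label{e:pts}
(x+\iota u,\ u,\ \theta(x,u)).
\end{equation}

For each $x$, some monic irreducible factor of $\chi_1$ vanishes at
(\ref{e:pts}) identically in $u$. Choose a set $A$ of positive upper
density on which the same factor $\chi$ does so, and let
$k=\deg_X\chi$. As $A$ is Zariski dense in $\ft$, the points
(\ref{e:pts}) with $x\in A$ are dense in the hypersurface $\chi=0$.
Hence $\chi$ divides every $\chi_\kappa$.

Weighted degrees add under multiplication, and a monic polynomial of
degree $j$ in $X$ has weighted degree at least $2j$. So $\chi$ has
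weighted degree exactly $2k$ for every $\kappa$. Taking $\kappa>2k$
shows that $\chi$ does not involve $u$.

The integer points $(x,\mu(\alpha_x))$, $x\in A$, are now dense in the
irreducible hypersurface $\chi(\xi,X)=0$. So $\chi$ has rational
coefficients, and Hilbert's theorem gives $k=1$. Thus
$\chi=X-\Phi(\xi)$ with $\deg\Phi\le2$. \qed

Write $\Phi(\xi)=\frac12Q(\xi,\xi)+\ell(\xi)+\Phi(0)$, and regard $Q$
also as a map $\Gamma\to\Hom(\Gamma,\Q)=P\otimes\Q$. Compare the terms
of each degree in $u$ in (\ref{e:poly}). Since $P\otimes\Q$ embeds in
$\h^*$, we get
\begin{equation}\label{e:lin}
\mu(\alpha_x)=\Phi(x),\qquad\alpha_x=Qx+\ell\qquad(x\in A),
\end{equation}
and $Q(\iota u,\iota u)=\langle u,u\rangle$. In particular $\iota$ is
injective, so $P$ spans $\h^*$.

For $0\ne y\in\Gamma$, positive upper density implies that there are
lines $x+\Z y$ containing arbitrarily many points of $A$. We deduce
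that $Q$ is non-degenerate. Suppose $Qy=0$, and take $x,x+ky\in A$ with
$k$ large. Then $\alpha_x=\alpha_{x+ky}=:\gamma$. Fix $\beta\in P$ with
$\beta(y)>0$. Extremality gives
$$\beta(x+ky)\le\mu(\gamma+\beta)-\mu(\gamma),\qquad
-\beta(x)\le\mu(\gamma-\beta)-\mu(\gamma).$$
Adding these and using (\ref{e:par}) gives $k\beta(y)\le2\mu(\beta)$,
which fails for large $k$.

We may therefore define a form on $P\otimes\Q$ by
$Q^*(Qx,Qx')=Q(x,x')$. Set
$$\delta(\alpha)=\mu(\alpha)-\tfrac12Q^*(\alpha,\alpha),\qquad
\Lambda=\{\alpha\in P\mid\delta(\alpha)=0\}.$$
The function $\delta$ again satisfies (\ref{e:par}). By (\ref{e:lin}),
$\delta(\alpha_x)$ is independent of $x\in A$.

\begin{lem}\label{delta}
We have $\delta\ge0$, and $\Lambda$ is a subgroup of finite index in
$P$.
\end{lem}

\pf Suppose $\delta(\beta)<0$. By (\ref{e:par}), the function
$k\mapsto\delta(\gamma+k\beta)$ is strictly concave for every $\gamma$.
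Choose $y\in\Gamma$ with $Qy$ a positive integral multiple of $\beta$.
Three points of $A$ on a line $x+\Z y$ give three points of some
$\gamma+\Z\beta$ at which $\delta$ takes the same value. This is
impossible, so $\delta\ge0$.

If $\delta(\beta)=0$, then $k\mapsto\delta(\gamma+k\beta)$ is concave
and non-negative on $\Z$, hence constant. So $\Lambda$ is a subgroup.

It remains to prove that $\Lambda$ has full rank. Let
$F_x(v)=m_x'(Y(v,1)m_x)$, and use (\ref{e:red}) with $u=0$ and
$\kappa=1$. Let $\mathcal Z$ be the Zariski closure of the set of
points $(x,F_x(v^1),\dots,F_x(v^N))$, $x\in A$. After replacing $A$ by
a subset of positive upper density, we may assume that $\mathcal Z$ is
irreducible. For each $v$, the function $x\mapsto F_x(v)$ comes from a
regular function on $\mathcal Z$.

Fix $x_0\in A$. Put $\beta=-\alpha_{x_0}$, $b=m_{x_0}$ and $n'=\wt b$.
Choose $a\in V_n(\beta)$ with $a_jb=\one$ for some $j$, and let
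$$H_x(y)=y^{n-\beta(x)}\,m_x'\bigl(Y(b,1)Y(a,y)m_x\bigr).$$
By Lemma \ref{ext}, $(y-1)^{n+n'}H_x(y)$ is a polynomial of degree at
most $n+n'$. Its Taylor coefficients at $y=1$ are fixed polynomials in
$x$ and the $F_x(a_ib)$. Hence the Taylor coefficients of $H_x$ at
$y=0$ also come from regular functions on $\mathcal Z$.

If the coefficient of $y^k$ in $H_x$ is nonzero, then
$V(\alpha_x+\beta)$ contains a nonzero vector of weight
$\mu(\alpha_x)+\beta(x)+k$. Take
$k=\alpha_{x_0}(x_0)-\mu(\alpha_{x_0})$. For $x=x_0$ this weight is
zero, and the coefficient is $m_{x_0}'(Y(b,1)\one)=1$. Since
$\mathcal Z$ is irreducible and dominates $\ft$, the coefficient is
nonzero for a Zariski dense set of $x\in A$. For these $x$,
(\ref{e:lin}) gives $\alpha_x+\beta=Q(x-x_0)$, and the weight equals
$$\Phi(x)-\Phi(x_0)-\alpha_{x_0}(x-x_0)=\tfrac12Q(x-x_0,x-x_0).$$
Thus $\delta(Q(x-x_0))\le0$, that is, $Q(x-x_0)\in\Lambda$. These
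elements span $P\otimes\Q$. \qed

\begin{lem}\label{vec}
For $\alpha\in\Lambda$ there is a nonzero $\h$-eigenvector
$e^\alpha\in V_{\mu(\alpha)}(\alpha)$ with
$L(-1)e^\alpha=\alpha_{-1}e^\alpha$. Moreover
$\langle\alpha,\alpha\rangle=2\mu(\alpha)$.
\end{lem}

\pf We may assume $\alpha\neq0$. Put $n=\mu(\alpha)$. Choose an
eigenvector $e\in V_n(\alpha)$, and $e'\in V_n(-\alpha)$ with
$e_{2n-1}e'=\one$. Then $e_{2n-2}e'\in V_1(0)=\h$. For $u\in\h$ we have
$u_1e=u_1e'=0$, so $u_1(e_{2n-2}e')=\alpha(u)\one$. Hence
$e_{2n-2}e'=\alpha$.

Let $\varphi$ be any functional on $V_{n+1}(\alpha)$, extended by zero,
and consider
$$R=\varphi\bigl(Y(e,z_1)Y(e',z_2)Y(e,z_3)\one\bigr).$$
This function is homogeneous of degree $1-2n$ and symmetric in
$z_1,z_3$. It has poles of order at most $2n$ on $z_1=z_2$ and
$z_3=z_2$. It vanishes to order at least $2n$ on $z_1=z_3$, because
$\mu(2\alpha)=4n$. Therefore
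$$R=\frac{(z_1-z_3)^{2n}}{(z_1-z_2)^{2n}(z_3-z_2)^{2n}}
\,\bigl(B(z_1+z_3)+B'z_2\bigr)$$
for constants $B,B'$.

Expand in $z_1-z_2$, and compare with
$Y(e,z)e'=z^{-2n}(\one+z\alpha+\cdots)$. The leading terms give
$B=\varphi(L(-1)e)$ and $B'=-B$. The next terms give
$$\varphi\bigl(Y(\alpha,z_2)Y(e,z_3)\one\bigr)
=B+\frac{2nBz_3}{z_2-z_3}.$$
Setting $z_3=0$ shows that $B=\varphi(\alpha_{-1}e)$. So
$L(-1)e=\alpha_{-1}e$. Applying $L(1)$ gives
$2n=\langle\alpha,\alpha\rangle$. \qed

We now complete the proof of Theorem \ref{t1}. By Lemmas \ref{delta}
and \ref{vec}, $\langle\,,\rangle$ agrees with $Q^*$ on $P\otimes\Q$.
As $Q^*$ is non-degenerate, $P$ has rank at most $l$. Since $P$ spans
$\h^*$, its rank is exactly $l$. For $0\neq\alpha\in\Lambda$ the number
$\langle\alpha,\alpha\rangle=2\mu(\alpha)$ is a positive even integer.
So $\Lambda$ is an even positive-definite lattice of rank $l$.

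Let $M(1)$ be the Heisenberg VOA generated by $\h$, with conformal
vector $\omega'$ and Virasoro operators $L'(n)$. Its double commutant is
\begin{equation}\label{e:dc}
U=\ker\bigl(L(-1)-L'(-1)\bigr).
\end{equation}
This is a VOA with conformal vector $\omega'$, on which $L'(0)=L(0)$
[LL, \S3.11]. By Lemma \ref{vec} it contains every $e^\alpha$. By
[FLM, Theorem 1.7.3] we have $U=M(1)\otimes\Omega$, where $\Omega$ is
the subspace killed by all $u_k$ with $u\in\h$ and $k>0$.

Let $0\neq v\in\Omega\cap V(\alpha)$. Then $v$ has weight
$\langle\alpha,\alpha\rangle/2$, so $\alpha\in\Lambda$. In particular
$\Omega\cap V(0)=\C\one$. The lowest nonzero coefficient of
$Y(e^{-\alpha},z)v$ lies in $\Omega\cap V(0)$, so it is the coefficient
of weight zero. Taking that coefficient is thus an injective linear map
$\Omega\cap V(\alpha)\to\C\one$. It follows that
$U=\bigoplus_{\alpha\in\Lambda}M(1)e^\alpha$.

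A nonzero ideal of $U$ contains some $e^\alpha$, and hence $\one$. So
$U$ is a simple VOA which is isomorphic to $V_\Lambda$ as an
$M(1)$-module. By [DM2, Corollary 5.4], this implies $U\cong V_\Lambda$
as VOAs.

Lattice VOAs are regular [DLM1], so $\h$ acts semisimply on every weak
$V$-module. The action of $V_1$ on such a module is locally finite, by
the spanning set of [Mi, Lemma 2.4]. Since $V_1$ is reductive and its
center acts semisimply, the action is completely reducible. This proves
Theorem \ref{t1}. \qed

In particular, the automorphisms $e^{u_0}$ with $u\in\h$ form a torus
with character group $P$, and so $r\ge l$.

\section{Tori of automorphisms and the proof of Theorem 2}

We return to a simple $C_2$-cofinite VOA $V$ of CFT type, equipped with
any $P$-grading. Let $\rho$ be the rank of $P$.

Let $\X$ be the affine scheme of pairs $(x,f)$, with $x\in\ft$ and $f$
a linear functional on $V$, subject to $f(\one)=1$ and
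\begin{equation}\label{e:X}
\sum_{j\ge0}\frac{(-\alpha(x))^j}{j!}f(a_{-k+j}b)=\delta_{k,1}f(a)f(b)
\qquad(a\in V(\alpha),\ b\in V,\ k\ge1).
\end{equation}
The left side is the coefficient of $z^{k-1}$ in
$e^{-\alpha(x)z}f(Y(a,z)b)$. Each $v\in V$ defines the function $f(v)$
on $\X$.

\begin{lem}\label{fin}
The projection $\X\to\ft$ is finite. For a point $(x,f)$ of $\X$, the
restriction of $f$ to $V(0)$ determines $x$.
\end{lem}

\pf The relations with $k=1$ show that the coordinate ring is spanned
over $\C[\ft]$ by the functions $f(v)$. The relations with $k=2$ show,
by induction on the weight, that the $v\in V_{\le d}$ suffice.

For the second claim, choose $a\in V(\alpha)$ and $b\in V(-\alpha)$
with $a_jb=\one$ for some $j$. The series $f(Y(a,z)b)$ is nonzero and
depends only on $f|_{V(0)}$. It is the product of $e^{\alpha(x)z}$ and
a polynomial in $z^{-1}$. Since a non-constant exponential is not
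rational, it determines $\alpha(x)$. \qed

Let $w^1,\dots,w^\rho\in V(0)$ be homogeneous of positive weight.
Introduce commuting variables $X_{i,k}$, for $1\le i\le\rho$ and
$k\ge0$, of degree $\wt w^i$, and fix an ordering of them. To each
ordered monomial $X_{i_1,k_1}\cdots X_{i_p,k_p}$ attach the vector
\begin{equation}\label{e:mon}
w^{i_1}_{-k_1-1}\cdots w^{i_p}_{-k_p-1}\one.
\end{equation}
Call $w^1,\dots,w^\rho$ {\em free} if these vectors are linearly
independent. In that case their span has character
$\prod_i\prod_{n\ge\wt w^i}(1-q^n)^{-1}$, so its growth $g$ is at least
$\rho$. Otherwise a linear dependence gives a nonzero polynomial in the
$X_{i,k}$. We call its homogeneous component of top degree a {\em
leading relation}.

The next lemma is the main step. It produces a large supply of arcs in
$\X$ along which all leading relations hold.

\begin{lem}\label{arc}
For every $K\ge1$ there is a set of series $J(y)\in\ft[[y]]$, Zariski
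dense modulo $y^K$, each of which lifts to a $\C[[y]]$-point
$(J(y),f_y)$ of $\X$ with the following property. For any
$w^1,\dots,w^\rho$ as above, every leading relation vanishes when
$X_{i,k}$ is replaced by the coefficient of $y^k$ in $f_y(w^i)$.
\end{lem}

\pf {\em Step 1: the series $J$.} For each $x\in\Gamma$ fix an
$x$-extremal vector $m_x$ and an $x$-extremal functional $m_x'$. For
$x_1,\dots,x_K\in\Gamma$ consider
\begin{equation}\label{e:corr}
v\longmapsto m'_{x_1+\dots+x_K}
\bigl(Y(m_{x_1},z_1)\cdots Y(m_{x_K},z_K)v\bigr).
\end{equation}
For $b\neq0$ the vectors $b_ka$ span $V$, so this is a nonzero rational
function of the $z_i$ for some $v$. There are countably many tuples
$(x_i)$. We may therefore fix distinct $z_1,\dots,z_K\in\C^*$ such that
(\ref{e:corr}) is a nonzero functional on $V$ for every tuple. We take
the series
$$J(y)=\sum_{i=1}^K\frac{x_i}{y-z_i},\qquad x_i\in\Gamma.$$
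Since $\Gamma$ is Zariski dense in $\ft$, a Vandermonde determinant
shows that these series are Zariski dense modulo $y^K$. Fix one of
them.

\medskip\noindent{\em Step 2: a commutative algebra.} Let $s$ be an
indeterminate. For $a\in V(\alpha)$ define a field on $V[s]$ by
$$\tilde Y(a,y)=\sum_k\tilde a_ky^{-k-1}=\varepsilon_\alpha(y)Y(a,y),
\qquad
\varepsilon_\alpha(y)=\prod_i(1-y/z_i)^{-s\alpha(x_i)}\in\C[s][[y]].$$
These fields are mutually local, and $\tilde Y(a,y)=Y(a,y)$ for
$a\in V(0)$. We have
$\varepsilon_\alpha\varepsilon_\beta=\varepsilon_{\alpha+\beta}$ and
$\varepsilon_\alpha'/\varepsilon_\alpha=-s\alpha(J)$. Hence
$\pi_{\alpha,j}=\varepsilon_\alpha^{(j)}/(j!\,\varepsilon_\alpha)$ is a
polynomial in $s$ over $\C[[y]]$ of degree at most $j$, in which $s^j$
has coefficient $(-\alpha(J))^j/j!$. Multiplying the Jacobi identity by
$\varepsilon_\alpha$ and taking a residue gives the $k$-th products of
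the new fields:
\begin{equation}\label{e:prod}
\tilde Y(a,y)_k\tilde Y(b,y)
=\sum_{j\ge0}\pi_{\alpha,j}(y)\,\tilde Y(a_{k+j}b,y)\qquad(k\in\Z).
\end{equation}

Let $G_e\subset V[s]$ be the span of the vectors
$s^j\tilde a^1_{k_1}\cdots\tilde a^p_{k_p}\one$ with the $a^i$
bihomogeneous and $j+\sum_i\wt a^i\le e$. This filtration is
exhaustive, because $\tilde a_{-1}\one=a$, and $G_{-1}=0$. By
(\ref{e:prod}) with $k\ge0$, a commutator $[\tilde a_m,\tilde b_n]$
maps $G_e$ into $G_{e+\wt a+\wt b-1}$.

So $\G=\bigoplus_eG_e/G_{e-1}$ is a cyclic module over a commutative
algebra, and thereby a graded commutative algebra. The modes
$\tilde a_k$ with $k\geq0$ kill $\one$, so they act on $\G$ as zero.
Thus $\tilde Y(a,y)$ acts on $\G$ as multiplication by a power series
$\bar a(y)$, whose coefficients have degree $\wt a$. These coefficients
and $s$ generate $\G$.

For $k\geq1$, apply the $(-k)$-th product (\ref{e:prod}) to $\one$, and
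take symbols in degree $\wt a+\wt b+k-1$. The left side has
coefficients in $G_{\wt a+\wt b}$, so we obtain
\begin{equation}\label{e:sym}
\sum_{j\ge0}\frac{(-s\alpha(J(y)))^j}{j!}\,\overline{a_{-k+j}b}\,(y)
=\delta_{k,1}\,\bar a(y)\bar b(y).
\end{equation}
The case $k=2$ shows, by induction on the weight, that $\G$ is
generated by $s$ and the coefficients of the $\bar a(y)$ with
$1\le\wt a\le d$.

\medskip\noindent{\em Step 3: $s$ is not nilpotent in $\G$.} Put
$D(y)=\prod_i(1-y/z_i)$. Let $O\subset V[s]$ be the span of the
coefficients of $y^k$ in
\begin{equation}\label{e:O}
D(y)^{n}\,\tilde Y(a,y)v\qquad
(a\in V_n(\beta),\ v\in V[s],\ k>(K-1)n).
\end{equation}
It is a $\C[s]$-submodule.

For a positive integer $\sigma$, let $F_\sigma$ be the functional
(\ref{e:corr}) of the tuple $(\sigma x_i)$, extended to $V[s]$ by
$s\mapsto\sigma$. By Lemma \ref{ext}, $F_\sigma(Y(a,y)v)$ is the
expansion at $0$ of a rational function which has order at least
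$\sigma\beta(x_i)-n$ at $z_i$, degree at most
$\sigma\sum_i\beta(x_i)-n$ at infinity, and no other poles in $\C^*$.
So $F_\sigma$ sends (\ref{e:O}) to a Laurent polynomial of degree at
most $(K-1)n$. Hence $F_\sigma(O)=0$. Every positive integer is
therefore an eigenvalue of $s$ on the dual of $V[s]/O$, and $V[s]/O$ is
infinite-dimensional.

Suppose that $s$ is nilpotent in $\G$, and let $\G_{red}$ be the
quotient of $\G$ by its nilradical. By (\ref{e:sym}), the map
$a\mapsto\bar a(y)$ induces an algebra homomorphism
$V/C_2(V)\to\G_{red}[[y]]$. Elements of positive weight are nilpotent
in $V/C_2(V)$, and the target is reduced. So all coefficients of
$\bar a(y)$ are nilpotent when $\wt a>0$.

Let $\mathcal I\subset\G$ be the ideal generated by the coefficients of
$y^k$ in $D(y)^{\wt a}\bar a(y)$ with $k>(K-1)\wt a$. Taking symbols in
(\ref{e:O}) shows that the associated graded space of $V[s]/O$ is a
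quotient of $\G/\mathcal I$. Since $D(0)=1$, the coefficients of each
$\bar a(y)$ span a finite-dimensional space modulo $\mathcal I$. By
Step 2, the commutative algebra $\G/\mathcal I$ is then generated by
finitely many nilpotent elements. So it is finite-dimensional, and so
is $V[s]/O$. This is a contradiction.

\medskip\noindent{\em Step 4: the arc.} The algebra $\G[s^{-1}]$ is
nonzero and of countable dimension, so it has a homomorphism to $\C$.
Rescaling by means of the grading, we get $\psi:\G\to\C$ with
$\psi(s)=1$. Put $f_y(a)=\psi(\bar a(y))$. By (\ref{e:sym}),
$(J(y),f_y)$ is a $\C[[y]]$-point of $\X$.

If the monomial attached to (\ref{e:mon}) has degree $e$, then that
vector lies in $G_e$. Its symbol is the corresponding product of
coefficients of the $\bar w^i(y)$. So every leading relation holds
among these coefficients in $\G$, and we apply $\psi$. \qed

\begin{prop}\label{free}
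Let $Z\subset V(0)$ be a graded subspace such that $f|_Z$ determines
$x$ for all points $(x,f)$ of $\X$. Then $Z$ contains free elements
$w^1,\dots,w^\rho$.
\end{prop}

\pf We may assume $\rho>0$. Let $\X_1,\dots,\X_p$ be the irreducible
components of $\X_{red}$ which dominate $\ft$. By Lemma \ref{fin} they
have dimension $\rho$. Since $\X\times\X$ is Noetherian, finitely many
homogeneous elements of $Z$ already determine $x$, and so define a map
on $\X$ with finite fibers. For each $j$ we can therefore choose
homogeneous $w^{j,1},\dots,w^{j,\rho}\in Z$ which are algebraically
independent as functions on $\X_j$. They have positive weight, because
$f(\one)$ is constant.

Suppose that none of these tuples is free, and let $\Pi_j$ be a leading
relation for the $j$-th. Choose $K$ such that the $\Pi_j$ involve only
variables $X_{i,k}$ with $k<K$. Choose a dense open set
$\mathcal U\subset\ft$ over which $\X_{red}$ is the disjoint union of
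the $\X_j$, and over which both $\X_j\to\ft$ and
$(w^{j,1},\dots,w^{j,\rho}):\X_j\to\C^\rho$ are \'etale.

The $\C[y]/(y^K)$-points of $\X_j|_{\mathcal U}$ form an irreducible
variety of dimension $\rho K$. It is \'etale over the corresponding
variety for $\C^\rho$, so $\Pi_j$ defines a nonzero function on it. The
zero set of this function maps into a proper closed subset $B_j$ of
$\ft[y]/(y^K)$.

Take a series $J$ from Lemma \ref{arc} with $J(0)\in\mathcal U$ whose
class modulo $y^K$ lies in no $B_j$. The arc $(J(y),f_y)$ factors
through $\X_{red}$, hence through some $\X_j|_{\mathcal U}$. But
$\Pi_j$ vanishes on this arc, so the class of $J$ lies in $B_j$. This
is a contradiction. \qed

We can now prove Theorem \ref{t2}. Let $T$ be a maximal torus of
$\Aut(V)$. Its weight spaces form a $P$-grading, where $P$ is the
character group of $T$ and $\rho=r$. By Lemma \ref{fin}, Proposition
\ref{free} applies with $Z=V(0)$. Hence $r\le g(V)\le\ce$, by
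Proposition \ref{growth}.

Suppose now that $V$ is strongly finite. Let $\mathfrak s=[V_1,V_1]$,
of rank $l'$. Let $S=\bigotimes_iL(\g_i,k_i)$ be the subalgebra that it
generates, and $S^c$ the commutant of $S$. The image of $T$ in
$\Aut(\mathfrak s)$ has dimension at most $l'$. So $T$ contains a torus
$T_0$ of dimension at least $r-l'$ which fixes $\mathfrak s$ pointwise.
We now use the grading defined by $T_0$.

Since $S$ is regular [DLM1], $V$ is a direct sum of simple $S$-modules.
This gives a graded, $T_0$-stable decomposition
\begin{equation}\label{e:coinv}
V=S^c\oplus\sum_{u\in\mathfrak s,\ k\ge0}u_{-k}V.
\end{equation}
Let $(x,f)\in\X$ and $u\in\mathfrak s$. The automorphisms $e^{tu_0}$
commute with $T_0$, so $(x,f\circ e^{tu_0})\in\X$ for all $t\in\C$. The
fiber over $x$ is finite, and therefore $f\circ u_0=0$. As
$\mathfrak s$ is perfect, $f(\mathfrak s)=0$. Then (\ref{e:X}) gives
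$f(u_{-k}b)=0$ for $k\ge1$.

Thus $f$ kills the second summand of (\ref{e:coinv}), and Proposition
\ref{free} applies with $Z=S^c\cap V(0)$. It gives $g(S^c)\ge r-l'$.
Since $S$ is simple, $S\otimes S^c$ embeds in $V$. By (\ref{e:values}),
$$\ce\ge g(V)\ge(c_1-\dim\mathfrak z)+(r-l')=c_1+r-l.$$
This completes the proof of Theorem \ref{t2}. \qed

\section{Proof of Theorem 3}

We follow the Virasoro argument of [DM2, Section 6] and [Ma], with
Theorem \ref{t1} in place of rationality. The facts needed are these
[FF], [W]; see [DM2, Sections 4 and 6]. A proper nonzero quotient of a
universal Virasoro VOA is one of the $L(c_{p,q},0)$. The latter are
strongly rational, with effective central charge $1-6/pq$.

Let $V$ be strongly finite. Let $U$ be a simple subalgebra with
conformal vector $\omega_U\in V_2$ satisfying $L(1)\omega_U=0$. Then
$\omega-\omega_U$ generates a Virasoro VOA $W$ commuting with $U$
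[LL, \S3.11], and $U\otimes W$ is a conformal subalgebra of $V$. Hence
\begin{equation}\label{e:UW}
\ce\ge g(U)+g(W).
\end{equation}
Either $W$ is universal and $g(W)=1$, or $W=L(c_{p,q},0)$ and
$g(W)=1-6/pq$.

For (i), suppose $\ce=l$ and take $U=V_\Lambda$, so that $g(U)\ge l$.
By (\ref{e:UW}) we get $g(W)=0$, which forces $W=L(c_{2,3},0)=\C$. Thus
$\omega=\omega'$, and (\ref{e:dc}) gives $V=V_\Lambda$. Conversely, a
lattice VOA has $\ce=l$ [DM2, Section 4].

For (ii), note that $\mathfrak z$ is the orthogonal complement in $\h$
of the roots of $V_1$, and these lie in $P\subset\Lambda\otimes\Q$. So
$\Lambda_0=\Lambda\cap\mathfrak z$ has rank $\dim\mathfrak z$. The
conformal vector of $V_{\Lambda_0}$ lies in the subalgebra generated by
$\mathfrak z$, so it commutes with $S$. Hence $V_{\Lambda_0}$ commutes
with $S$ [LL, \S3.11].

Take $U=V_{\Lambda_0}\otimes S$. It is strongly rational, with central
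charge $c_1$, non-negative conformal weights, and $g(U)\ge c_1$. If
$\ce<c_1+1$, then (\ref{e:UW}) shows that $W=L(c_{p,q},0)$ and
$\ce\ge c_1+1-6/pq$. The opposite inequality holds because every
$V$-module is a module for the conformal subalgebra $U\otimes W$.

Finally, Creutzig, McRae, Shimizu and Yadav have proved that a simple,
non-negatively graded conformal extension of a strongly rational VOA is
strongly rational [CMSY, Theorem 1.1]. Applied to
$U\otimes W\subset V$, this finishes the proof. \qed

We close with examples which show that the bounds are sharp and that
the hypotheses matter.

\medskip
(a) The triplet algebra $\mathcal W(p)$, $p\ge2$, is strongly finite
and not rational. It has $V_1=0$, $\ce=1$ and automorphism group
$PSL(2,\C)$ [AM], [ALM]. So $r=\ce=c_1+1$, and the threshold in Theorem
\ref{t3}(ii) cannot be raised.

\medskip
(b) The even part $SF_n^+$ of $n$ pairs of symplectic fermions is
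strongly finite. It has $V_1=0$, $c=-2n$, $\lambda_{min}=-n/8$ and
automorphism group $Sp(2n,\C)/\{\pm1\}$ [Ab]. Thus $l=0$ while
$r=\ce=n$. The algebras $V_L\otimes SF_n^+$ realize $r=\ce$ for all
$0\le l\le r$. Tensoring further with affine VOAs $L(\g,k)$ preserves
equality in the second bound of Theorem \ref{t2}.

\medskip
(c) Let $L=\Z\alpha$ with $(\alpha,\alpha)=8$, and let
$M=V_{L+\alpha/2}$. The square-zero extension $V_L\oplus M^{\oplus n}$
is $C_2$-cofinite and of CFT type, with $\ce\le1$. Its automorphism
group contains $GL(n,\C)$. So Theorem \ref{t2} fails without
simplicity.

\medskip
(d) Let $L=\Z\alpha$ with $(\alpha,\alpha)=4$, and give $V_L$ the
shifted conformal vector $\omega+\frac14\alpha_{-2}\one$, as in [DM4].
Then $e^{n\alpha}$ has weight $2n^2-n$. This VOA is simple,
$C_2$-cofinite and of CFT type, but $V_1$ is the non-abelian Lie
algebra of dimension $2$. So Theorem \ref{t1} needs the condition
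$L(1)V_1=0$. It also needs $C_2$-cofiniteness, by [DM2, Example 2.1].

\end{document}
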